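# Full Robustness in Competitive Costly Talk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two informed senders with opposed interests can misreport a common state, at a cost, to a decision maker who has two alternatives. Vaccari (2023) seeks a unique equilibrium of this game by restricting beliefs, and tests it against one suitably chosen form of noise. This paper imposes no restriction on beliefs and asks for robustness to every small finite perturbation of the states, the reports, the costs and the transmission. For a class of costs that contains all powers greater than one, exactly one outcome passes this test. It is an equilibrium outcome, it is described by a least-cost program, and it transmits information only partially. The result cannot be extended to all cost functions: with linear costs there may be no fully robust outcome.

## 1 Introduction

What can be predicted about a dispute between two informed parties when the rules of the dispute are known only approximately? Litigants and lobbyists can distort the facts at a price, their statements are sometimes garbled, and their costs are never exactly those of a model. A useful prediction should survive such details.

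Vaccari (2023) studies this situation with two perfectly informed senders and a binary decision. His Theorem 1 states that *adversarial equilibria*, which are defined by monotonicity and dominance conditions on beliefs, exist, are essentially unique, and are ε-robust. The last property requires off-path beliefs to be justified by *some* vanishing noise, with the senders' strategies held fixed.

This paper pursues the same three goals with a stronger test. I call an outcome *fully robust* if *every* sequence of finite games that approximates the model has exact equilibria whose outcomes converge to it. The approximations may perturb costs and may garble reports in a way that depends on the state.

The main result is that exactly one outcome is fully robust. Uniqueness holds among all outcomes, with mixed strategies allowed and no condition on beliefs. The prior, the stakes and the two cost functions may be asymmetric.

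In this outcome, extreme states are reported truthfully. Each moderate state is matched with one state of the opposite sign. The sender who agrees with the decision maker exaggerates by a definite amount. His rival either concedes or sends the report that he would send in the matched state. In the second case the decision maker is indifferent and randomizes.

Two differences from Vaccari's statement should be noted. First, I allow an indifferent decision maker to randomize. Some departure is needed, because adversarial equilibria fail to exist for the costs considered here (Proposition 1). Second, the main theorem restricts the cost functions. Some restriction is needed, because Vaccari's example with linear costs has no fully robust outcome (Proposition 3).

Section 2 discusses earlier work and Section 3 presents the model. Section 4 examines the existing solution concepts, and Section 5 states the main result. Section 6 gives an example and the limits of the result. Section 7 concludes. Proofs are in the Appendix.

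## 2 Related Literature

The model is that of Vaccari (2023), whose results I cite by their numbers in arXiv:2103.05317. It builds on the lying-cost models of Kartik, Ottaviani and Squintani (2007) and Kartik (2009). Sanesi and Vaccari (2026) use the adversarial equilibrium as their competitive benchmark. Emons and Fluet (2009) obtain full revelation with two senders and a continuum of actions. That one sender can neutralize another by imitating a rival state is the jamming idea of Minozzi (2011).

The notion of ε-robustness is due to Battaglini (2002). Full robustness adapts the hyperstability of Kohlberg and Mertens (1986) to an infinite game. Their concept is set-valued in general, whereas a single outcome is obtained here.

The proofs borrow several ideas. Existence uses the team-maxmin equilibria of von Stengel and Koller (1997), in the spirit of the robustness of potential maximizers (Ui, 2001). Hörner and Onuchic (2026) use a related saddle point between a judge and an impostor. Uniqueness combines a contagion argument, as in Rubinstein (1989), with cream-skimming deviations, as in Rothschild and Stiglitz (1976). The least-cost program is a two-sender relative of Riley (1979). The rival's report plays a role similar to the grade in Daley and Green (2014).

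## 3 The Model

**Setup and timeline.** The state $\theta\in\mathbb R$ has a positive density $f$. Senders 1 and 2 observe it and simultaneously send reports $r_1,r_2\in\mathbb R$. The decision maker sees the reports and chooses $\oplus$ with probability $q(r_1,r_2)$ and $\ominus$ otherwise.

**Payoffs.** Everyone gets zero from $\ominus$. From $\oplus$, the decision maker gets $u(\theta)$ and sender $j$ gets $u_j(\theta)$. The function $u$ is nondecreasing and $f$-integrable, negative below $0$ and positive above it. Each $u_j$ is continuous and nondecreasing, negative below $\tau_j$ and positive above it, where $-\infty\le\tau_1<0<\tau_2\le\infty$.

**Misreporting costs.** Sender $j$ pays $D_j(|r_j-\theta|)$. The function $D_j$ is continuous, strictly increasing and unbounded, with $D_j(0)=0$. Costs are *regular* if each $D_j$ is continuously differentiable and strictly convex, $D_j'(0)=0$, and $\log D_j'$ is strictly concave on $(0,\infty)$. Every $D_j(z)=k_jz^{p_j}$ with $k_j>0$ and $p_j>1$ is regular.

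**Definitions.** A sender is an *ally* in a state if he prefers the same alternative as the decision maker, and the *opponent* otherwise. Apart from state $0$, sender 2 is the opponent on $S=[0,\tau_2)$ and sender 1 is the opponent on $T=(\tau_1,0]$. Elsewhere there is no opponent. Put

$$d\pi=|u(\theta)|f(\theta)\,d\theta,\qquad c_j(r,\theta)=\frac{D_j(|r-\theta|)}{|u_j(\theta)|}.$$

Thus $\pi$ weighs states by the decision maker's stake, and $c_j$ measures costs in units of the sender's stake. I write $c_j'$ for the derivative in $r$. With regular costs, for $\tau_1<\theta'<\theta$,

$$\frac{c_1'(r,\theta)}{c_1'(r,\theta')}\ \text{ is less than one and strictly increasing in } r\ge\theta. \tag{1}$$

Every statement has a *mirror* statement, obtained by reflecting the real line and exchanging the senders and the alternatives.

### 3.1 Solution Concepts

An *outcome* is a joint distribution of the state, the two chosen reports and the decision. Outcomes converge in the weak topology.

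Suppose that sender $j$'s report is replaced, with probability $\varepsilon_j$, by an independent draw from a density $g_j$. A perfect Bayesian equilibrium (PBE) is *ε-robust* if, for some $g_1,g_2$ and some sequence $(\varepsilon_1,\varepsilon_2)\to0$, its off-path beliefs are the limits of the beliefs that its strategies induce under this noise.

**Definition 1.** An *approximating sequence* consists of finite games $\Gamma^n$ with the following properties.

1. The state is $\theta^n$, where $\theta\mapsto\theta^n$ is a nondecreasing map with finite range avoiding $0,\tau_1,\tau_2$. Moreover, $\theta^n\to\theta$ for each $\theta$, and $\int|u(\theta^n)-u(\theta)|f\,d\theta\to0$.
2. Sender $j$ chooses from a finite set $R_j^n\subset\mathbb R$, and $\operatorname{dist}(r,R_j^n)\to0$ for each $r$.
3. His cost is $D_j^n(r,\theta^n)$, where $\max|D_j^n(r,\theta^n)-D_j(|r-\theta^n|)|\to0$.
4. With probability $\varepsilon_j^n\to0$, his report is replaced by a draw from a distribution on $R_j^n$ that may depend on $n$ and on the state. Given the state, errors are independent across senders.

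**Definition 2.** An outcome is *fully robust* if every approximating sequence has Nash equilibria whose outcomes converge to it.

When the errors have full support, all pairs of reports are on path, so these Nash equilibria are sequential.

## 4 Adversarial Equilibria and ε-Robustness

In an adversarial equilibrium, conflicts are decided by a swing function: the more extreme claim, on a suitable scale, wins. Vaccari's existence argument makes the decision maker indifferent along the swing curve. It does not verify her preferences on the two sides of that curve, and this is where it fails.

**Proposition 1.** *Suppose that each $D_j$ is continuously differentiable on $(0,\infty)$, with $D_j'>0$ and $D_j/D_j'$ strictly increasing. This holds for regular costs and for all power costs. Then there is no adversarial equilibrium.*

Existence and ε-robustness are recovered once the decision maker may randomize.

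**Proposition 2.** *For all cost functions, regular or not, there is an ε-robust PBE with a nondecreasing rule $q$ of the following form. On an interval $[\underline\theta,\bar\theta]$ around zero, the senders report $(\bar\theta,\underline\theta)$ and the decision maker randomizes. Elsewhere both senders are truthful.*

The next section gives a different ε-robust equilibrium with a nondecreasing rule. These two properties therefore cannot deliver uniqueness.

## 5 The Fully Robust Outcome

Suppose that sender 1 makes his case in a state $s\ge0$ by reporting $x(s)\ge s$, and that sender 2 makes his in a state $t\le0$ by reporting $y(t)\le t$. The pair $(x(s),y(t))$ can be produced by sender 1 in state $t$ and by sender 2 in state $s$. Their chances of winning after this pair add up to one. Some decision leaves both imitators without a gain exactly when

$$c_1(x(s),t)+c_2(y(t),s)\ge1. \tag{2}$$

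The *least-cost program* is

$$L^*=\min_{x,y}\ \int_0^\infty c_1(x(s),s)\,d\pi+\int_{-\infty}^0c_2(y(t),t)\,d\pi \tag{LC}$$

subject to $x(s)\ge s$, $y(t)\le t$, and (2) for all $(s,t)\in S\times T$.

**Lemma 1.** *With regular costs, (LC) has a continuous solution, unique up to null sets. There are cutoffs $\tau_1<\theta_l<0<\theta_h<\tau_2$ with the following properties.*

1. *The function $x$ is strictly decreasing on $[0,\theta_h]$, and $x(s)=s$ for $s\ge\theta_h$. The function $y$ is strictly decreasing on $[\theta_l,0]$, and $y(t)=t$ for $t\le\theta_l$.*
2. *Constraint (2) binds exactly on the graph $B$ of a decreasing homeomorphism $\sigma:[0,\theta_h]\to[\theta_l,0]$.*
3. *For $(s,t)\in B$ put*
$$m(s)=\frac{c_1'(x(s),s)}{c_1'(x(s),t)},\qquad m(t)=\frac{c_2'(y(t),t)}{c_2'(y(t),s)}.$$
*Then $0<m<1$ on $(\theta_l,\theta_h)\setminus\{0\}$. There is a measure $\gamma$ on $B$ whose marginals are $m\,d\pi$ on $[0,\theta_h]$ and on $[\theta_l,0]$.*

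**Definition 3.** The *least-cost outcome* $O^*$ is as follows. Outside $(\theta_l,\theta_h)$, both senders are truthful and the decision is correct. Inside, let $(s,t)\in B$.

- In state $s$, sender 1 reports $x(s)$. Sender 2 reports $y(t)$ with probability $m(s)$ and tells the truth otherwise.
- In state $t$, sender 2 reports $y(t)$. Sender 1 reports $x(s)$ with probability $m(t)$ and tells the truth otherwise.
- After $(x(s),y(t))$, the decision is $\oplus$ with probability $c_1(x(s),t)$. If the opponent tells the truth, the decision is correct.

**Theorem 1.** *Suppose that costs are regular.*

*(i) $O^*$ is the outcome of an ε-robust PBE whose rule $q$ is nondecreasing in both reports.*

*(ii) $O^*$ is fully robust.*

*(iii) No other outcome is fully robust. In fact, there is an approximating sequence along which the outcomes of every sequence of Nash equilibria converge to $O^*$.*

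The decision maker's expected loss relative to full information is $\int_0^{\theta_h}m\,d\pi>0$. Thus the full-information decision is never fully robust under regular costs, whatever beliefs are used to support it.

Part (ii) rests on a change of units. If each sender's stake in each state is rescaled to equal the decision maker's, then she and her allies form a team in a zero-sum game against the opponents. The team's best guarantee is attained in an equilibrium of every finite game. That guarantee tends to $L^*$, and equilibria that come close to $L^*$ must come close to $O^*$.

For part (iii), let each report carry a label naming a state, with a tiny charge for a false label. An induction from the most extreme reports inward shows that allies always use the true label. Each ally then has the benefit of any response that would not attract imitators. This forces the optimality conditions of (LC).

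## 6 An Example and Extensions

### 6.1 Example: Symmetric Environments

Let $f$ be even, $u$ odd, $u_2(\theta)=-u_1(-\theta)$, and $D_1=D_2=D$ regular. Uniqueness in Lemma 1 gives $y(-s)=-x(s)$. The map $s\mapsto-\sigma(s)$ is then an increasing involution, so $\sigma(s)=-s$. Hence every dispute is settled by a fair coin, and for $0\le s\le\theta_h$,

$$x(s)=D^{-1}\!\left(\tfrac12u_1(-s)\right)-s,\qquad m(s)=\frac{u_1(-s)\,D'(x(s)-s)}{u_1(s)\,D'(x(s)+s)}.$$

For $u_1=1$ and $D(z)=kz^2$, we get $\theta_h=(8k)^{-1/2}$, $x(s)=2\theta_h-s$ and $m(\theta)=1-|\theta|/\theta_h$. The probability of a mistake falls linearly from $1/2$ at zero to $0$ at the cutoffs. The equilibrium constructed for Proposition 2 has the same cutoffs, but it errs with probability $1/2$ everywhere between them.

### 6.2 Other Cost Functions

One would like existence and uniqueness of a fully robust outcome for every cost function. That statement is false.

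**Proposition 3.** *If $u_1=1$, $u_2=-1$ and $D_1(z)=D_2(z)=z$, then no outcome is fully robust.*

With linear costs, an arbitrarily small perturbation decides whether the ally exaggerates or tells the truth. Among power costs, the condition $p_j>1$ therefore cannot be weakened to $p_j\ge1$. Proposition 3 concerns outcomes that include the reports, and it leaves open whether the decisions alone are robust. I also do not settle strictly concave costs, or strictly convex costs that are not regular.

## 7 Concluding Remarks

With regular costs, competition in costly talk has a unique prediction that requires no assumption about how unexpected reports are interpreted. The prediction preserves Vaccari's main message: extreme states are revealed, moderate states are revealed with positive probability, and persuasion sometimes succeeds. The mechanism is different. Disputes arise between matched states, and they leave the decision maker exactly indifferent.

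## A Appendix

A distribution in place of a report denotes an expectation, as in $c_1(\mu,\theta)$ or $q(\mu,\nu)$.

### A.1 Proof of Lemma 1

**Step 1: existence.** Given $y$, let $\hat x(s)$ be the smallest $r\ge0$ such that $c_1(r,t)+c_2(y(t),s)\ge1$ for all $t\in T$. This function is nonincreasing and is bounded by the positive solution of $c_1(r,0)=1$. The cheapest $x$ compatible with $y$ equals $\max\{s,\hat x(s)\}$ on $S$ and $s$ elsewhere. It satisfies $c_1(x(s),s)\le1$. Define $\hat y$ from $x$ in the mirror way.

Given a feasible pair, replace first $x$ and then $y$ by the cheapest compatible function. The result is feasible and no more costly. Each of its members is the cheapest given the other, because moving $y$ toward the truth can only raise $\hat x$.

Take a minimizing sequence of such pairs. Helly's selection theorem and bounded convergence give a minimizer. Apply the replacement to it once more, and call the result $(x,y)$.

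**Step 2: cutoffs.** The sets $S_0=\{s\in S:c_2(0,s)\le1\}$ and $T_0=\{t\in T:c_1(0,t)\le1\}$ are compact. Outside $S_0\times T_0$, constraint (2) is automatically slack. We have

$$\hat x(s)=\max\Big\{0,\ \sup_{t\in T_0}\big[t+D_1^{-1}\big(u_1(t)\,(1-c_2(y(t),s))^+\big)\big]\Big\}.$$

Since $y$ is bounded on $T_0$, the functions in brackets are locally equicontinuous in $s$. So $\hat x$ is continuous, and likewise $\hat y$, and the supremum is attained.

It follows that $\hat x$ is strictly decreasing where it is positive. It vanishes outside $S_0$, so it has a unique fixed point $\theta_h\in[0,\tau_2)$. Define $\theta_l$ similarly. The set $B$ of binding pairs is a compact subset of $[0,\theta_h]\times[\theta_l,0]$. Constraint (2) at $(0,0)$ shows that the cutoffs are not both zero, and so $B$ is nonempty.

**Step 3: multipliers.** For continuous functions $\xi,\zeta$ with compact support in $S$ and $T$, put

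$$A(s,t)=c_1'(x(s),t)\xi(s)+c_2'(y(t),s)\zeta(t),$$

$$\Lambda=\int_Sc_1'(x(s),s)\xi\,d\pi+\int_Tc_2'(y(t),t)\zeta\,d\pi.$$

Replace $x$ by $\max\{s,x+\epsilon\xi\}$ and $y$ by $\min\{t,y+\epsilon\zeta\}$. By convexity, the left side of (2) changes by at least $\epsilon A$. If $A>0$ on $B$, compactness makes the new pair feasible for small $\epsilon>0$. The derivative of the objective is $\Lambda$, so $\Lambda\ge0$.

Taking $\xi=1$ and $\zeta=-1$ on the projections of $B$ gives an $A$ that is strictly positive on $B$. Hence $A\ge0$ on $B$ implies $\Lambda\ge0$. Thus $A\mapsto\Lambda$ is a well-defined positive linear functional on a subspace of $C(B)$ that contains a strictly positive function. By Hahn–Banach and the Riesz representation theorem, $\Lambda=\int A\,d\gamma$ for a finite measure $\gamma\ge0$ on $B$. That is,

$$\int\xi(s)c_1'(x(s),t)\,d\gamma=\int_S\xi(s)c_1'(x(s),s)\,d\pi \tag{3}$$

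for all $\xi$, and the mirror identity holds for all $\zeta$.

If $\theta_h>0$, then (3) gives $\gamma(\{s>0\})>0$, and the mirror identity rules out $\theta_l=0$. The same argument works in the other direction, so $\theta_l<0<\theta_h$. The derivatives on the left sides of the two identities are then bounded away from zero on $B$. Hence the marginals of $\gamma$ are atomless, with supports $[0,\theta_h]$ and $[\theta_l,0]$.

**Step 4: matching.** Suppose that $(s,t),(s',t')\in B$ with $s<s'$ and $t<t'$. Then $x(s)>x(s')$ and $y(t)>y(t')$. By (1) and its mirror,

$$c_1(x(s),t')+c_1(x(s'),t)<c_1(x(s),t)+c_1(x(s'),t'),$$

$$c_2(y(t'),s)+c_2(y(t),s')<c_2(y(t),s)+c_2(y(t'),s').$$

The right sides add up to $2$, so (2) fails at $(s,t')$ or at $(s',t)$. Therefore $B$ contains no such two pairs.

Next suppose that $B$ contains $(s,t)$ and $(s,t')$ with $t<t'$. Every point of $B$ with second coordinate in $(t,t')$ then has first coordinate $s$, and the first marginal of $\gamma$ has an atom. This is impossible, and so is the mirror case. Thus $B$ is the graph of a decreasing homeomorphism. Part 3 follows from (3) and (1).

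**Step 5: three consequences.** For $(s,t)\in B$ with $0<s<\theta_h$, define

$$\Delta(r,s)=c_1(r,s)-c_1(x(s),s)-m(s)\big[c_1(r,t)-c_1(x(s),t)\big].$$

Define $\Delta(r,t)$ in the mirror way. Then

$$\Delta(r,s)\ge0,\ \text{ with equality only at } r=x(s). \tag{4}$$

For $r\ge s$ this follows from (1). For $r<s$, the function equals $D_1(s-r)-\rho D_1(|r-t|)$ up to a positive factor and an additive constant, where $\rho=D_1'(x(s)-s)/D_1'(x(s)-t)<1$. This exceeds its value at $r=s$.

Second, take report distributions $\mu_s,\nu_t$ for the allies and numbers $v(\theta)\ge0$. Lemma 1(3) gives the identity

$$\begin{aligned}&\int_0^{\theta_h}[v+c_1(\mu_s,s)]\,d\pi+\int_{\theta_l}^0[v+c_2(\nu_t,t)]\,d\pi-L^*\\&\quad=\int_{\theta_l}^{\theta_h}[(1-m)v+\mathbb E\Delta]\,d\pi+\int\big[v(s)+v(t)+c_1(\mu_s,t)+c_2(\nu_t,s)-1\big]\,d\gamma.\end{aligned} \tag{5}$$

With $v=0$ and pure reports, (4) and (5) prove uniqueness in (LC).

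Third, the monotone functions $x$ and $u_2$ are differentiable at almost every $s\in(0,\theta_h)$. With $t=\sigma(s)$, the function $s'\mapsto c_1(x(s'),t)+c_2(y(t),s')$ is minimized at $s$. Hence, almost everywhere,

$$-c_1'(x(s),t)\,x'(s)=\partial_sc_2(y(t),s)>0, \tag{6}$$

where $\partial_s$ acts on the second argument only. ∎

### A.2 Proofs of Theorem 1(i) and Proposition 2

**Proof of Theorem 1(i).** For $r_1\ge\theta_h$, let $\hat s(r_1)$ be the smallest $s\in[0,\theta_h]$ with $x(s)\le r_1$. Let $q_0\in\{0,1\}$ be optimal under the prior. Define $q$ by the following table.

| | $r_1<0$ | $0\le r_1<\theta_h$ | $r_1\ge\theta_h$ |
|---|---|---|---|
| $r_2>0$ | $q_0$ | $1$ | $1$ |
| $\theta_l<r_2\le0$ | $0$ | $q_0$ | $1$ |
| $r_2\le\theta_l$ | $0$ | $0$ | $(1-c_2(r_2,\hat s(r_1)))^+$ |

This rule is nondecreasing and generates the decisions of $O^*$. For all $s\in S$, $t\in T$ and all reports,

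$$1-q(x(s),r_2)\le c_2(r_2,s),\qquad q(r_1,y(t))\le c_1(r_1,t). \tag{7}$$

The first inequality holds because $\hat s(x(s))\le s$. The second follows from (2) at $(\hat s(r_1),t)$ when $r_1\ge\theta_h$, and is trivial otherwise.

By (7), an opponent cannot earn more than he does by conceding, and his prescribed lie earns the same amount. In a state $s\in(0,\theta_h)$, sender 1's normalized payoff from $r$ is at most

$$1-m(s)+m(s)c_1(r,\sigma(s))-c_1(r,s).$$

The bound is attained at $x(s)$, which maximizes it by (4). The mirror argument covers sender 2. Outside the cutoffs, allies get their preferred decision at no cost.

The pair $(x(s),y(\sigma(s)))$ arises only in states $s$ and $\sigma(s)$. By Lemma 1(3), the decision maker is indifferent after it. All other on-path pairs reveal the state.

It remains to construct the noise. By (6) and its mirror, $x'$ and $y'$ are nonzero almost everywhere, so each sender's report has a density. Let $P_j(d\theta,r)$ be the joint law of the state and sender $j$'s report, written as a density in $r$. Put $n_j(r)=\int u(\theta)P_j(d\theta,r)$.

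Since $m<1$, we can choose versions such that $n_1$ is negative in the first column of the table and positive in the third. The middle column is unused. Likewise, $n_2$ is positive in the top row and negative in the bottom row, and the middle row is unused.

Let $\hat g_j=|n_j|$ on used reports and $\hat g_j=1$ on unused ones. Set

$$g_j=\frac{\hat g_j}{\int\hat g_j},\qquad \frac{\varepsilon_j}{1-\varepsilon_j}=\epsilon\int\hat g_j.$$

After an off-path pair, the posterior is proportional to

$$\hat g_1(r_1)P_2(d\theta,r_2)+\hat g_2(r_2)P_1(d\theta,r_1)+\epsilon\,\hat g_1(r_1)\hat g_2(r_2)f(\theta)\,d\theta.$$

Let $\epsilon\to0$. If both reports are unused, the limit is the prior. Otherwise, the expectation of $u$ under the limit has the sign of $\operatorname{sgn}n_1(r_1)+\operatorname{sgn}n_2(r_2)$. In every cell, $q$ is a best reply to these beliefs. ∎

**Proof of Proposition 2.** Impose $\pi([\underline\theta,0])=\pi([0,\bar\theta])$. As this common mass rises from $0$ to $\min\{\pi(S),\pi(T)\}$, the sum $c_1(\bar\theta,\underline\theta)+c_2(\underline\theta,\bar\theta)$ rises continuously from $0$ to $\infty$. Choose the cutoffs that make it equal to one.

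Use the table above with columns $(-\infty,\underline\theta)$, $[\underline\theta,\bar\theta)$, $[\bar\theta,\infty)$ and rows $(\bar\theta,\infty)$, $(\underline\theta,\bar\theta]$, $(-\infty,\underline\theta]$. Put $q^*=c_1(\bar\theta,\underline\theta)$ in the bottom right cell.

In states $\theta\le\bar\theta$, sender 1 obtains $q^*$ by reporting at least $\bar\theta$, and zero otherwise. This is worth its cost exactly when $\theta\ge\underline\theta$. In higher states he wins by telling the truth. The mirror argument covers sender 2.

Under noise with a density, an off-path pair containing a sender's pooling report induces the belief of the pool, so the decision maker is indifferent. For all other pairs, use the preceding construction, with $P_j$ generated by the truthful states. ∎

### A.3 Proof of Theorem 1(ii)

Fix an approximating sequence and regard strategies in $\Gamma^n$ as functions of $\theta$. Normalize costs by

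$$c_j^n(r,\theta)=\frac{D_j^n(r,\theta^n)-\min_{r'}D_j^n(r',\theta^n)}{|u_j(\theta^n)|}.$$

For $\theta\ne\tau_j$, these converge to $c_j(r,\theta)$ uniformly on bounded sets of reports. Let $e^n(\theta)$ be the probability of a wrong decision. Let $L^n(\theta)$ be $e^n(\theta)$, plus the allies' expected normalized costs, minus the opponent's. Put

$$\mathcal L^n=\int L^n(\theta)\,|u(\theta^n)|f(\theta)\,d\theta.$$

In equilibrium, no report with normalized cost above one is used. The opponent's normalized payoff, $v^n=e^n-\mathbb Ec_j^n$, lies in $[0,1]$. Where there is an opponent, $L^n$ is therefore $v^n$ plus the ally's cost. In all states $0\le L^n\le3$, so $\mathcal L^n=\int L^nd\pi+o(1)$.

The two lemmas below prove part (ii).

**Lemma A.1.** *There are equilibria with $\limsup\mathcal L^n\le L^*$.*

*Proof.* I use the theorem of von Stengel and Koller (1997). Consider a finite game in which several players share one payoff and a single adversary receives its negative. Any profile of independent mixed strategies that maximizes the team's guaranteed payoff is part of a Nash equilibrium.

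Let the team consist of the decision maker and one agent for each ally in each state. Let the adversary choose the opponent's report in every state. The team minimizes $\mathcal L^n$. The objective is additive across states, so only the adversary's marginals matter. Every player has the same best replies as in $\Gamma^n$. It therefore suffices to find team strategies that guarantee $L^*+o(1)$.

Let the decision maker use the rule $q$ of Section A.2. When $\theta^n>0$, sender 1 sends the smallest available report that is at least $x(\theta^n)$, provided that one exists and has normalized cost at most two. Otherwise he sends his cheapest report. Sender 2 does the mirror thing when $\theta^n<0$. In states without an opponent, the remaining ally sends his cheapest report.

By (7) and the monotonicity of $q$, for almost every $s>0$ the worst-case value of $L^n(s)$ is at most $c_1(x(s),s)+o(1)$. The mirror bound holds for negative states. These values lie in $[0,3]$, so Fatou's lemma finishes the proof. ∎

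**Lemma A.2.** *If a sequence of equilibria satisfies $\limsup\mathcal L^n\le L^*$, its outcomes converge to $O^*$.*

*Proof.* The outcomes are tight, since the reports used in almost every state are bounded in $n$. Pass to a subsequence with limit $O$. It suffices to show that $O=O^*$. Write $\mu_\theta^n,\nu_\theta^n$ for the senders' strategies and $q^n$ for the rule.

*Step 1: the allies.* For $(s,t)\in B$ with $s>0$, the opponent in each of the two states can imitate his own behavior in the other. Hence

$$v^n(s)\ge1-q^n(\mu_s^n,\nu_t^n)-c_2(\nu_t^n,s)-o(1),$$

$$v^n(t)\ge q^n(\mu_s^n,\nu_t^n)-c_1(\mu_s^n,t)-o(1).$$

Add these inequalities and use (5) with bounded convergence. This gives

$$\int_{\theta_l}^{\theta_h}[(1-m)v^n+\mathbb E\Delta]\,d\pi+\int_{\mathbb R\setminus[\theta_l,\theta_h]}L^n\,d\pi\longrightarrow0.$$

Along a further subsequence, the following hold in almost every state.

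- Where there is an opponent, $v^n\to0$.
- Sender 1's report converges in probability to $x(\theta)$ if $\theta>0$, and sender 2's to $y(\theta)$ if $\theta<0$.
- Where there is no opponent, both reports converge to the truth and $e^n\to0$.

The opponent is indifferent among the reports he uses. Conditional on such a report, the probability of a mistake is $v^n$ plus the report's cost. Under $O$, the probability of a mistake given $s\in S$ and $r_2$ is therefore $c_2(r_2,s)$. The mirror statement holds on $T$.

*Step 2: the opponents' reports.* Let $P_+^n(d\theta,r)$ and $P_-^n(d\theta,r)$ be the joint measures of the state and the observed pair $r$. They are weighted by $|u(\theta^n)|$ and restricted to $\theta^n>0$ and $\theta^n<0$, respectively. Let $N_\pm^n(r)$ be their masses at $r$. Define

$$\lambda^n(ds,dt,r)=\frac{P_+^n(ds,r)\,P_-^n(dt,r)}{\max\{N_+^n(r),N_-^n(r)\}},$$

with value zero if the denominator vanishes.

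The $(s,r)$-marginal of $\lambda^n$ is at most $P_+^n$, and its $(t,r)$-marginal is at most $P_-^n$. Its mass is $\sum_r\min\{N_+^n(r),N_-^n(r)\}$, which is the decision maker's expected loss because she is optimizing.

Take a subsequential limit $\lambda$. Its marginals are bounded by the corresponding measures $P_\pm$ of $O$. By Step 1, $r=(x(s),y(t))$ holds $\lambda$-almost everywhere. Since both senders are truthful outside $S\cup T$, this forces $(s,t)\in S\times T$. Its mass satisfies

$$|\lambda|=\int_Sc_2(r_2,s)\,dP_++\int_Tc_1(r_1,t)\,dP_-\ \ge\ \int[c_2(y(t),s)+c_1(x(s),t)]\,d\lambda\ \ge\ |\lambda|.$$

Both inequalities are equalities. The second shows that $\lambda$ lives on $B$. The first shows that $\lambda$ accounts for every lie by an opponent.

Thus opponents are truthful outside the cutoffs. In a state $s\in(0,\theta_h)$, the opponent reports $y(\sigma(s))$ with some probability $\tilde m(s)$ and is truthful otherwise. The mirror statement holds for negative states.

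*Step 3: the probability of a lie.* Fix $s'\in(0,\theta_h)$ at which the convergence of Step 1 holds. In state $s$, the ally could play $\mu_{s'}^n$. The opponent's optimality in state $s'$ bounds the resulting probability of a mistake by $v^n(s')+c_2(\nu_s^n,s')+o(1)$. Therefore, for almost every $s\in(0,\theta_h)$,

$$c_1(x(s),s)+c_2(\nu_s^n,s)\le c_1(x(s'),s)+c_2(\nu_s^n,s')+o(1).$$

Integrate over intervals of $s$ and pass to the limit. Then use a countable dense set of values of $s'$ and continuity. For almost every $s$, with $t=\sigma(s)$, the function

$$s'\mapsto c_1(x(s'),s)+\tilde m(s)\,c_2(y(t),s')+(1-\tilde m(s))\,c_2(s,s')$$

is minimized at $s'=s$. The last term has derivative zero there because $D_2'(0)=0$. So

$$-c_1'(x(s),s)\,x'(s)=\tilde m(s)\,\partial_sc_2(y(t),s).$$

Dividing by (6) gives $\tilde m(s)=m(s)$. The mirror argument covers negative states. The decisions were determined in Step 1, so $O=O^*$. ∎

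### A.4 Proofs of Theorem 1(iii) and Proposition 3

Fix a finite set $\Theta$ of dyadic rationals avoiding $0,\tau_1,\tau_2$, each with positive probability. Put $\pi_\theta=|u(\theta)|\Pr(\theta)$. In this section, $S$ and $T$ denote their intersections with $\Theta$.

To cover Proposition 3 as well, I allow more general normalized costs. Each $c_j(\cdot,\theta)$ is a continuous, strictly increasing and unbounded function of $|r-\theta|$ that vanishes at zero. For $t\in T$ and $s>0$,

$$c_1(\cdot,t)\ \text{ is a strictly concave function of }\ c_1(\cdot,s)\ \text{ on } [s,\infty), \tag{8}$$

and the mirror condition holds. Regular costs satisfy (8) by (1). Fix an integer $K>\max_\Theta|\theta|$ with $c_j(\pm K,\theta)>1$ for all $j$ and $\theta$.

For small $\delta>0$, define a game $\Gamma(\delta)$ as follows.

- A *message* is a pair $(r,\ell)$, with report $r\in\eta\mathbb Z\cap[-K,K]$ and label $\ell\in\Theta$.
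- The step $\eta<\delta$ is a power of $1/2$ such that $\Theta\subset\eta\mathbb Z$ and one step changes every $c_j$ by less than $\delta$.
- The normalized cost of $(r,\ell)$ is $c_j(r,\theta)+\delta\mathbf 1\{\ell\ne\theta\}$.
- With probability $\delta$, a message is replaced by a uniform draw from the messages with label $\theta$.

**Lemma A.3.** *Take equilibria of $\Gamma(\delta)$ as $\delta\to0$. Along a subsequence, there are reports $\tilde x(s)\ge s$ and $\tilde y(t)\le t$, numbers $v(\theta)\ge0$, and weights $\tilde\gamma\ge0$ on $S\times T$ for which the following statements and their mirrors hold. Here $v=0$ outside $S\cup T$, and $\tilde\gamma$ is extended by zero.*

*(a) In each state $s>0$, sender 1's report converges in probability to $\tilde x(s)$, and $L(s)\to v(s)+c_1(\tilde x(s),s)$.*

*(b) On $S\times T$, $v(s)+v(t)+c_1(\tilde x(s),t)+c_2(\tilde y(t),s)\ge1$, with equality where $\tilde\gamma(s,t)>0$.*

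*(c) For $s>0$, $\sum_t\tilde\gamma(s,t)\le\pi_s$. If the inequality is strict, then $v(s)=0$.*

*(d) For $s>0$, $\tilde x(s)$ maximizes $\Phi_s(r)=\sum_t\tilde\gamma(s,t)c_1(r,t)-\pi_sc_1(r,s)$ over $r\ge s$.*

*Proof.* Fix an equilibrium. A *response* is a function $h$ from sender 2's messages to $[0,1]$. Let $\bar\nu_\theta(h)$ be its expectation under sender 2's observed message in state $\theta$.

For $\theta>\tau_1$, sender 1's normalized payoff from a message with response $h$ is $(1-\delta)\bar\nu_\theta(h)$ minus the cost, up to a constant of size at most $\delta$. Let $w(\theta)\ge0$ be the equilibrium value of this expression. Call $h$ *safe at $r$* if

$$(1-\delta)\bar\nu_t(h)-c_1(r,t)-\delta\le w(t)\quad\text{for all } t\in T.$$

The equilibrium response to any message with report $r$ is safe at $r$.

*Step 1: contagion.* I claim that, for each available report $r$, sender 1 attaches no false label to $r$ in any state outside $T$, and

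$$h\text{ safe at } r\quad\Longrightarrow\quad(1-\delta)\bar\nu_s(h)-c_1(r,s)\le w(s)\ \text{ for all } s>0. \tag{9}$$

Both statements hold at $K$, whose cost exceeds one. Proceed through $K-\eta,\dots,0$ and then through the negative reports. Put $r^+=r+\eta$ if $r\ge0$, and $r^+=-r$ if $r<0$. A response safe at $r$ is safe at $r^+$, and $c_1(r^+,s)<c_1(r,s)+\delta$ for $s>0$. By (9) at $r^+$, a falsely labelled message with report $r$ pays strictly less than $w(s)$. So none is sent in a positive state.

Now let $\theta<\tau_1$. The message $(r,\theta)$ is observed in state $\theta$ and in no positive state. It therefore induces $\ominus$ against every message of sender 2 that is observed in state $\theta$. Sender 1 wants $\ominus$ there, so he strictly prefers $(r,\theta)$ to any false label on $r$.

For $s>0$, it follows that $(r,s)$ is observed in state $s$ and otherwise only in states $t\in T$ where it is a best reply. Let $h_0$ be its equilibrium response, and let $h$ be safe at $r$. In those states $t$ we have $\bar\nu_t(h)\le\bar\nu_t(h_0)$. If $\bar\nu_s(h)>\bar\nu_s(h_0)$, the decision maker would gain by switching to $h$. Hence $\bar\nu_s(h)\le\bar\nu_s(h_0)$, which gives (9) at $r$ and completes the induction.

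The mirror claim also holds, so all allies use true labels. In a state $\theta<\tau_1$, sender 1 sends $(\theta,\theta)$ and the decision is correct. The mirror statement holds above $\tau_2$.

*Step 2: allies are almost pure.* In a state $s>0$, sender 1 uses no report $r<s$. Otherwise, its response would be safe at a strictly cheaper report, namely $-r$ if $r<0$ and $s$ if $r\ge0$. This would contradict (9).

Suppose that he uses $r'<r''$, and that an available report $r$ lies strictly between them. By (8) and the finiteness of $T$, some lottery over $r'$ and $r''$ costs strictly more than $r$ in state $s$ and strictly less than $r$ in every $t\in T$. The corresponding mixture of the two responses is safe at $r$ and violates (9). So he uses at most two adjacent reports.

Pass to a subsequence along which these reports converge to $\tilde x(s)<K$, the mirror reports converge to $\tilde y(t)$, and the opponents' payoffs converge to $v$. This gives (a). The inequality in (b) follows by mutual imitation, as in Step 1 of Lemma A.2.

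*Step 3: the weights.* Let $Z_s$ be the set of messages that sender 1 chooses in state $s>0$. Let $Z_t$ be the set that sender 2 chooses in state $t<0$. For $(s,t)\in S\times T$, refine the subsequence so that two limits exist:

- $\gamma^+$, the limit of $\pi_s$ times the probability that sender 2 chooses from $Z_t$ in state $s$;
- $\gamma^-$, the limit of $\pi_t$ times the probability that sender 1 chooses from $Z_s$ in state $t$.

Put $\alpha=v(t)+c_1(\tilde x(s),t)$ and $\beta=v(s)+c_2(\tilde y(t),s)$. Both are positive, and $\alpha+\beta\ge1$.

Pairs in $Z_s\times Z_t$ are observed only in states $s$ and $t$. By the opponents' indifference, the decision maker's loss on this set tends to $\gamma^+\beta+\gamma^-\alpha$. She could choose a constant decision on the set, so

$$\gamma^+\beta+\gamma^-\alpha\le\min\{\gamma^+,\gamma^-\}.$$

This forces $\gamma^+=\gamma^-$. Call the common value $\tilde\gamma(s,t)$. If it is positive, then $\alpha+\beta=1$. This proves (b).

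Consider the pairs with first message in $Z_s$ and second message outside $\bigcup_{t\in T}Z_t$. They have probability at most $\delta$ in each negative state, so the loss on them vanishes. If $\sum_t\tilde\gamma(s,t)<\pi_s$, the opponent uses such messages with nonvanishing probability, and so $v(s)=0$. This proves (c). It also shows that the probability of a mistake in state $s$ tends to

$$\sum_t\frac{\tilde\gamma(s,t)}{\pi_s}\big[1-v(t)-c_1(\tilde x(s),t)\big].$$

Each bracket with positive weight is strictly positive.

*Step 4: optimality.* For an available report $r$, let $h=\min\{1,w(t)+c_1(r,t)\}$ on $Z_t$ for each $t\in T$, and let $h=1$ elsewhere. This response is safe at $r$.

Apply (9) and pass to the limit, first for dyadic $r$ and then by continuity. For $r$ near $\tilde x(s)$, the minimum with $1$ is inactive wherever $\tilde\gamma(s,t)>0$. We obtain $\Phi_s(r)\le\Phi_s(\tilde x(s))$ for such $r$. By (8), $\Phi_s$ is a concave function of $c_1(\cdot,s)$ on $[s,\infty)$, so this local maximum is global. ∎

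**Proof of Theorem 1(iii).** Take regular costs. If $\sum_t\tilde\gamma(s,t)=\pi_s$, then (1) makes $\Phi_s$ strictly increasing, contrary to (d). Hence $v=0$, by (c) and its mirror.

Apply (d) at $x(s)$ and its mirror at $y(t)$, and sum over states. By (a) and (b),

$$\begin{aligned}\sum_{s>0}\pi_sc_1(x(s),s)+\sum_{t<0}\pi_tc_2(y(t),t)&\ge\lim\sum_\theta\pi_\theta L(\theta)+\sum_{s,t}\tilde\gamma(s,t)\big[c_1(x(s),t)+c_2(y(t),s)-1\big]\\&\ge\lim\sum_\theta\pi_\theta L(\theta).\end{aligned}$$

This applies to a subsequence of every sequence of equilibria. Consequently, for any given tolerance and all small $\delta$, every equilibrium of $\Gamma(\delta)$ has $\mathcal L$ at most the left side plus that tolerance.

Choose maps $\theta\mapsto\theta^n$ as in Definition 1 with dyadic values. They exist because $u$ is monotone and integrable. The left side above then converges to $L^*$.

For each $n$, take $K\ge n$. Then take $\delta$ so small that the tolerance, $\delta$ itself, and the unnormalized label charges are all below $1/n$. Finally, identify the messages with distinct real numbers, so close to their reports that this alters positions and the costs $D_j$ by less than $1/n$.

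The result is an approximating sequence in which every sequence of equilibria has $\limsup\mathcal L^n\le L^*$. By Lemma A.2, its outcomes converge to $O^*$. ∎

**Proof of Proposition 3.** Fix $\Theta$ and an integer $K\ge\max_\Theta|\theta|+2$. Let the opponent's cost of a lie of size $z$ remain $z$. For $0<\kappa<1/4$, consider two versions of the ally's cost. Both satisfy (8).

First let it be $z+\kappa z^2$. By (c), $\Phi_s$ is strictly decreasing on $[s,\infty)$. So $\tilde x(s)=s$, and likewise $\tilde y(t)=t$.

Next let it be $(1-\kappa)z+\kappa^2z^2$. A lie that is used has $z\le4/3$, and there the marginal cost is below one. If $\sum_t\tilde\gamma(s,t)=\pi_s$, then $\Phi_s'(\tilde x(s))>0$, contrary to (d). So $v=0$, and (b) gives

$$(\tilde x(s)-s)+(t-\tilde y(t))\ge1-2(s-t).$$

The right side is at least $1/2$ when $-1/8<t<0<s<1/8$.

Build two approximating sequences as in the preceding proof, choosing $\kappa$ after $K$ and $\delta$ after $\kappa$. In every limit of equilibrium outcomes along the first, the ally is truthful almost surely. In every limit along the second, he lies with positive probability. No outcome is a limit along both. ∎

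### A.5 Proof of Proposition 1

I use the necessary conditions in Vaccari (2023, Lemma A.1 and Proposition 2(i)–(iii)). In an adversarial equilibrium there is a differentiable involution $\psi$ with $\psi(0)=0$ and $\psi'<0$, and the following hold for small $z>0$.

- When $0<r_1\le z$ and $\psi(z)\le r_2<0$, the decision is $\oplus$ exactly if $r_2\ge\psi(r_1)$. Such pairs occur only in states in $[\psi(z),z]$.
- Reports have atoms only at the truth.
- For $\psi(z)<\theta<z$,
$$\Pr(0<r_1\le z\mid\theta)=F_\theta(z):=c_2(\psi(z),\theta),\qquad \Pr(\psi(z)\le r_2<0\mid\theta)=H_\theta(z):=c_1(z,\theta).$$

In such a state, the event that sender 1 wins a conflict with report $z$ has density $H_\theta(z)F_\theta'(z)$ in $z$. The event that sender 2 wins one with report $\psi(z)$ has density $F_\theta(z)H_\theta'(z)$. The decision maker's optimality requires, for almost every small $z$,

$$\int_{\psi(z)}^zuf\,H_\theta F_\theta'\,d\theta\ \ge\ 0\ \ge\ \int_{\psi(z)}^zuf\,F_\theta H_\theta'\,d\theta. \tag{10}$$

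However,

$$\frac{H_\theta F_\theta'}{F_\theta H_\theta'}=|\psi'(z)|\,\frac{D_1(z-\theta)}{D_1'(z-\theta)}\,\frac{D_2'(\theta-\psi(z))}{D_2(\theta-\psi(z))}$$

is strictly decreasing in $\theta$. Let $k>0$ be its value at $\theta=0$. Since $u$ has the sign of $\theta$,

$$\int_{\psi(z)}^z uf\,(H_\theta F_\theta'-kF_\theta H_\theta')\,d\theta<0,$$

which contradicts (10).

For regular costs, the hypothesis holds because $D_j(z)/D_j'(z)=\int_0^zD_j'(z-b)/D_j'(z)\,db$ is strictly increasing by the log-concavity of $D_j'$. For a power cost the ratio is $z/p_j$. ∎
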